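\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\cm{\operatorname{CM}}
\def\rf{\operatorname{Ref}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\core{\operatorname{core}}
\def\m{\mathfrak{m}}

\begin{document}
\title{On strongly reflexive extensions of curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dao--Maitra--Sridhar characterization of strongly reflexive extensions of a one-dimensional Cohen--Macaulay ring. Each of their conditions says that the canonical ideal becomes principal in the extension.
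\end{abstract}
\keywords{reflexive modules, canonical ideal, invertible ideals, Ulrich modules, conductors.}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a one-dimensional Cohen--Macaulay local ring with a canonical ideal $\omega$. Every maximal Cohen--Macaulay module is its own bidual with respect to $\omega$. The same holds with respect to $R$ only when $R$ is Gorenstein, so in general one has to look for reflexive modules. Finite algebras are a natural source. Let $S$ be a module-finite $R$-algebra that is maximal Cohen--Macaulay over $R$. When are all maximal Cohen--Macaulay $S$-modules reflexive over $R$?

Kobayashi \cite[Theorem 2.14]{Kob} answered this for $S=\End_R(\m)$. Dao, Maitra and Sridhar \cite{DMS} called such algebras \emph{strongly reflexive} and settled the general case. Endo and Goto \cite[Theorem 3.2(3)]{EG} gave an independent treatment of reflexive birational extensions, assuming that $R$ has a fractional canonical ideal between $R$ and its integral closure. All three arguments embed $\omega_S$ in a direct sum of copies of $\Hom_R(S,R)$, split the embedding, and identify the summand. The proof in \cite{DMS} also draws on a theory of $I$-Ulrich modules, including their behavior under blow-ups, $\Hom$ and traces.

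Our proof uses neither the splitting nor that theory. It starts from the fact that a maximal Cohen--Macaulay module is reflexive exactly when its canonical dual has the form $\omega N$. The canonical dual of $\omega_S$ is $S$, and an equation $S=\omega N$ says that the ideal $\omega S$ is invertible. As $S$ is semilocal, this ideal is principal, and the other conditions can be read off from a generator.

The ingredients have precedents. The formula $R:X=\omega:\omega X$ for fractional ideals is classical; see \cite{HK}. The proof of \cite[Theorem 4.1]{HKS} observes that the canonical dual of a reflexive module is a quotient of some $\omega^{\oplus n}$. To our recollection, the reflexivity criterion appears for blow-up rings in the work of Oneto and Zatini \cite{OZ}. The trace test in Lemma \ref{trace} is a form of \cite[Theorem 3.5]{Fab} and \cite[Theorem 2.9]{DMS}, and the length count for the Ulrich condition is the one in \cite[Proposition 4.5]{DMS}. What we contribute is the route through the invertibility of $\omega S$. No result of these papers is used in the proofs.

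Section 2 fixes notation and states the textbook facts we need. Section 3 proves two short lemmas on reflexive modules. Section 4 deduces the following result, which is \cite[Theorem A]{DMS} with condition (0) added.

\begin{theoremx}[Theorem \ref{main}]\label{A}
For $R$, $\omega$ and $S$ as above, conditions $(0)$--$(5)$ below are equivalent. If $S$ is a birational extension and $k$ is infinite, they are also equivalent to $(6)$ and to $(7)$.
\begin{enumerate}
\item[(0)] $\omega S$ is a principal ideal of $S$.
\item[(1)] All maximal Cohen--Macaulay $S$-modules are reflexive over $R$.
\item[(2)] $\omega_S$ is reflexive over $R$.
\item[(3)] $\Hom_R(S,R)\cong\Hom_R(S,\omega)$.
\item[(4)] $\omega S\cong S$.
\item[(5)] The $R$-module $S$ is $\omega$-Ulrich.
\item[(6)] $S$ is reflexive over $R$, and $R:S\subseteq (x):\omega$ for some principal reduction $x$ of $\omega$.
\item[(7)] $S$ is reflexive over $R$, and $R:S\subseteq\core(\omega):_R\omega$.
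\end{enumerate}
\end{theoremx}

The proof shows that birationality can be dropped from (6) and (7) if the conductor $R:S$ is replaced by the trace ideal of $S$. Corollary \ref{rest} supplies the further conditions listed in \cite[Theorems 5.2 and 5.5]{DMS}. In Section 5 we apply the theorem to Gorenstein birational extensions.

\section{Preliminaries}

Rings are commutative and Noetherian, and $R$, $\omega$, $S$ are as in the introduction. An ideal is \emph{regular} if it contains a nonzerodivisor. The ideal $\omega$ is faithful, hence regular. Thus $\omega Q=Q$, where $Q$ is the total ring of fractions of $R$. For $X,Y\subseteq Q$ we write $X:Y=\{q\in Q\mid qY\subseteq X\}$.

The category $\cm(R)$ of maximal Cohen--Macaulay modules consists of the finitely generated torsion-free modules, and $\rf(R)$ denotes the reflexive ones. We view $M\in\cm(R)$ inside $QM:=Q\otimes_RM$ and extend $R$-linear maps $Q$-linearly. Put
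\[
M^*=\Hom_R(M,R),\qquad M^\vee=\Hom_R(M,\omega),\qquad \tr(M)=\sum_{f\in M^*}f(M).
\]

The ring $S$ is semilocal, its canonical module is $\omega_S=S^\vee$, and $QS$ is a ring of fractions of $S$. A finitely generated $S$-module lies in $\cm(S)$ exactly when it lies in $\cm(R)$, since both conditions exclude nonzero submodules of finite length. If $S$ is birational, that is, $R\subseteq S\subseteq Q$, then $S^*=R:S$ and $\tr(S)=(R:S)S=R:S$.

Let $I$ be a regular ideal. A \emph{reduction} of $I$ is an ideal $J\subseteq I$ with $JI^n=I^{n+1}$ for some $n$. The ideal $\core(I)$ is the intersection of all reductions, or equivalently of all minimal ones. The multiplicity $e_I(M)$ is the eventual value of the length $\ell(I^nM/I^{n+1}M)$, and $M\in\cm(R)$ is \emph{$I$-Ulrich} if $e_I(M)=\ell(M/IM)$.

We use three standard facts.
\begin{enumerate}[(F1)]
\item One has $\omega:\omega=R$. For $M\in\cm(R)$, the module $M^\vee$ is in $\cm(R)$ and evaluation $M\to M^{\vee\vee}$ is an isomorphism \cite[Theorems 3.3.4 and 3.3.10]{BH}. Hence a map in $\cm(R)$ is bijective if and only if its canonical dual is.
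\item An invertible ideal of a semilocal ring is principal \cite[Lemma 1.4.4]{BH}.
\item If $k$ is infinite, a regular ideal $I$ has a principal reduction $x$. For any such $x$ and any $M\in\cm(R)$, one has $e_I(M)=\ell(M/xM)$ \cite[Sections 4.6 and 4.7]{BH}.
\end{enumerate}

\begin{rem}\label{enlarge}
To prove that $\omega S$ is principal, one may enlarge $k$ in the usual way. The ring $R'=R[t]_{\m R[t]}$ is a faithfully flat extension of $R$ with maximal ideal $\m R'$ and infinite residue field. Base change to $R'$ preserves lengths, multiplicities and the Cohen--Macaulay property. Put $S'=S\otimes_RR'$. If the regular ideal $\omega S'\cong\omega S\otimes_SS'$ is principal, it is free. Flatness descends along the faithfully flat map $S\to S'$ \cite[Tag 03C4]{Stacks}, so the regular ideal $\omega S$ is flat. It is therefore invertible, and (F2) applies.
\end{rem}

\section{Reflexive modules and the canonical ideal}

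\begin{lem}\label{key}
Let $M\in\cm(R)$. Then $M^*\cong(\omega M)^\vee$. Moreover, $M$ is reflexive if and only if $M^\vee\cong\omega N$ for some $N\in\cm(R)$.
\end{lem}

\begin{proof}
Since $Q(\omega M)=QM$, we may regard $M^*$, $M^\vee$ and $(\omega M)^\vee$ as submodules of $V=\Hom_Q(QM,Q)$. By (F1), a map $f\in V$ satisfies $f(M)\subseteq R$ if and only if $\omega f(M)\subseteq\omega$. Thus
\begin{equation}\label{dual}
M^*=(\omega M)^\vee=\{f\in V\mid \omega f\subseteq M^\vee\}.
\end{equation}
In particular $\omega M^*\subseteq M^\vee$. The first equality, applied to $M^*$, gives $M^{**}=(\omega M^*)^\vee$. So the evaluation map $M\to M^{**}$ is the restriction map $M^{\vee\vee}\to(\omega M^*)^\vee$. By (F1), $M$ is reflexive if and only if $\omega M^*=M^\vee$.

If this equality holds, take $N=M^*$. Conversely, an isomorphism $\omega N\to M^\vee$ extends to an embedding of $QN$ in $V$, so we may assume that $N\subseteq V$ and $\omega N=M^\vee$. Then $N\subseteq M^*$ by \eqref{dual}, and hence $\omega M^*=M^\vee$.
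\end{proof}

\begin{lem}\label{trace}
Let $M\in\rf(R)$ and $X\subseteq Q$. Then $X\tr(M)\subseteq R$ if and only if $XM\subseteq M$.
\end{lem}

\begin{proof}
The first inclusion says that $f(u)\in R$ for all $u\in XM$ and $f\in M^*$. This is clear if $XM\subseteq M$. Conversely, if it holds, then $f\mapsto f(u)$ lies in $M^{**}$, so it is evaluation at some $m\in M$. As $M^*$ separates the points of $M$, and hence of $QM$, we get $u=m$.
\end{proof}

\section{Applications: Strongly reflexive ring extensions}

The next theorem contains Theorem \ref{A}, because $\tr(S)=R:S$ for birational $S$ and principal reductions exist when $k$ is infinite.

\begin{thm}\label{main}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with a canonical ideal $\omega$, and let $S\in\cm(R)$ be a module-finite $R$-algebra. Conditions $(0)$--$(5)$ below are equivalent. If $x$ is any principal reduction of $\omega$, they are also equivalent to $(6)$ and to $(7)$.
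\begin{enumerate}
\item[(0)] $\omega S=aS$ for some $a\in S$.
\item[(1)] $\cm(S)\subseteq\rf(R)$.
\item[(2)] $\omega_S\in\rf(R)$.
\item[(3)] $S^*\cong S^\vee$.
\item[(4)] $\omega S\cong S$.
\item[(5)] $e_\omega(S)=\ell(S/\omega S)$.
\item[(6)] $S\in\rf(R)$ and $\omega\tr(S)\subseteq(x)$.
\item[(7)] $S\in\rf(R)$ and $\omega\tr(S)\subseteq\core(\omega)$.
\end{enumerate}
\end{thm}

\begin{proof}
An element $a$ as in (0) is a unit of $QS$, since $\omega Q=Q$. So it acts injectively on every module in $\cm(S)$.

$(0)\Rightarrow(1)$. If $M\in\cm(S)$, then $M^\vee\in\cm(S)$ and $M^\vee\cong aM^\vee=\omega M^\vee$. Apply Lemma \ref{key}.

$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(0)$. As $\omega_S^\vee\cong S$, Lemma \ref{key} gives an isomorphism $\omega N\cong S$. Extending it to $QN\cong QS$, we may assume that $N\subseteq QS$ and $\omega N=S$. Then $(\omega S)(NS)=S$. So $\omega S$ is invertible, and it is principal by (F2).

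$(0)\Rightarrow(4)\Rightarrow(2)$. The first implication is clear. If (4) holds, then $\omega_S^\vee\cong S\cong\omega S$, and Lemma \ref{key} applies.

$(3)\Leftrightarrow(4)$ follows from $S^*\cong(\omega S)^\vee$ and (F1).

$(0)\Leftrightarrow(5)$. If (0) holds, then $\omega^nS/\omega^{n+1}S\cong S/\omega S$ for all $n$, which gives (5). For the converse, Remark \ref{enlarge} lets us assume that $\omega$ has a principal reduction $y$. By (F3) and (5), the ideals $yS\subseteq\omega S$ have the same colength, so they are equal.

$(0)\Rightarrow(7)$. By (1), $S$ is reflexive. Let $J$ be a reduction of $\omega$. Cancelling $a^n$ in $J\omega^nS=\omega^{n+1}S$ gives $JS=\omega S$. Applying every $f\in S^*$ and summing, we get $\omega\tr(S)=J\tr(S)\subseteq J$.

$(7)\Rightarrow(6)$ holds because $\core(\omega)\subseteq(x)$.

$(6)\Rightarrow(0)$. Lemma \ref{trace} with $X=x^{-1}\omega$ gives $\omega S\subseteq xS$, so $\omega S=xS$.
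\end{proof}

\begin{rem}
The proof only requires the isomorphisms in (3) and (4) to be $R$-linear. Condition (0) provides $S$-linear ones, namely multiplication by $a$ and its canonical dual. So the theorem holds under either reading.
\end{rem}

It remains to account for the conditions of \cite[Theorems 5.2 and 5.5]{DMS} that do not appear in Theorem \ref{A}. Let $B=\bigcup_{n\ge0}(\omega^n:\omega^n)$ be the blow-up of $\omega$.

\begin{cor}\label{rest}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}[\rm(a)]
\item Let $x$ be a principal reduction of $\omega$ and $K=x^{-1}\omega$. Then $S$ is strongly reflexive if and only if $KS=S$. For birational $S$ this means $K\subseteq S$.
\item $S$ is strongly reflexive if and only if $S\in\rf(R)$ and $\tr(S)\subseteq R:B$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) We saw above that (0) is equivalent to $\omega S=xS$. The last assertion holds because $1\in K$.

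(b) By Lemma \ref{trace}, it suffices to show that (0) is equivalent to $BS\subseteq S$. If $\omega S=aS$ and $b\omega^n\subseteq\omega^n$, then $ba^nS\subseteq a^nS$, so $bS\subseteq S$. Conversely, suppose $BS\subseteq S$. The rings $\omega^n:\omega^n=\End_R(\omega^n)$ commute with flat base change, so by Remark \ref{enlarge} we may assume that $y\omega^n=\omega^{n+1}$ for some $y\in\omega$ and some $n$. Then $y^{-1}\omega\subseteq B$, and $\omega S=yS$.
\end{proof}

\section{A further application}

Condition (0) also gives \cite[Theorem C]{DMS}, which we state in terms of isomorphisms.

\begin{cor}
Let $S\in\rf(R)$ be a finite birational extension of $R$, with conductor $I=R:S$. Then $S$ is Gorenstein if and only if $I\cong I^2\cong\omega I$.
\end{cor}

\begin{proof}
An isomorphism of regular fractional ideals is multiplication by a unit of $Q$, and $I\cong(\omega S)^\vee$ by Lemma \ref{key}. If $S$ is Gorenstein, then $\omega_S\cong S$ is reflexive, so $\omega S=aS$ by Theorem \ref{main}. Hence $I\cong S^\vee\cong S$, say $I=cS$. Then $I^2=cI$ and $\omega I=aI$.

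For the converse, reflexivity gives $I:I=R:IS=R:I=S$. Let $J$ be either $I$ or $\omega$, and write $JI=cI$ with $c$ a unit of $Q$. Then $L=c^{-1}JS$ is an ideal of $S$ with $LI=I$. Since $I$ is faithful, Nakayama's lemma gives $L=S$. Thus $I\cong S$ and $\omega S\cong S$. It follows that $\omega_S\cong(\omega S)^\vee\cong I\cong S$, so $S$ is Gorenstein.
\end{proof}

\end{document}
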